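\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\dd}{\,\mathrm{d}}

\title{The hyperbolic $k$-plane transform: best constants, a remainder term and non-existence of extremizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the totally geodesic $k$-plane transform on $n$-dimensional hyperbolic space has the same $L^p\to L^q$ norm as the Euclidean $k$-plane transform, for all $k$ and all scale-invariant exponents with $1<q\le n+1$, and that this norm is never attained. The endpoint $q=n+1$ is due to Drouot. Below the endpoint, we obtain the sharp inequality with a remainder term. The equality of norms extends to complex and quaternionic hyperbolic spaces, and to transforms from $j$-planes to $k$-planes. For the X-ray transform at the endpoint, it also holds on every simple manifold and every Cartan--Hadamard manifold.
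\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\B$ be the open unit ball of $\R^n$, $n\ge2$, with the Beltrami--Klein metric
\begin{equation}\label{eq:metric}
g_x(v,v)=\frac{|v|^2}{w(x)}+\frac{|\langle x,v\rangle|^2}{w(x)^2},\qquad w(x):=1-|x|^2,
\end{equation}
of curvature $-1$, and fix $1\le k\le n-1$. The \emph{hyperbolic $k$-plane transform} $R^H$ sends a function on $\B$ to its integrals over the complete totally geodesic submanifolds of dimension $k$. This article concerns the best constant in the inequality
\begin{equation}\label{eq:intro}
\|R^Hf\|_q\le C\|f\|_p,\qquad \frac np=k+\frac{n-k}{q},\qquad 1<q\le n+1.
\end{equation}

Apart from the trivial pair $p=q=1$, these are exactly the exponents for which the Euclidean $k$-plane transform $R^E$ is bounded, by the work of Oberlin--Stein, Drury and Christ \cite{OS,Dru,Ch84}. The study of best constants was begun by Baernstein and Loss \cite{BL}. They conjectured that $(1+|x|^2)^{-(n-k)/(2p-2)}$ is an extremizer for $R^E$, and proved this in special cases that include $q=2$. The endpoint $q=n+1$ was settled by Christ \cite{Ch14} for $k=n-1$ and by Drouot \cite{Dro14} for all $k$, and Flock \cite{Fl} found all the endpoint extremizers.

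On hyperbolic space, Lebesgue space estimates go back to Strichartz \cite{St}; see \cite{KR,DK,DDK} for endpoint and weighted estimates. The result closest to ours is due to Drouot \cite{Dro16}: when $q=n+1$, the best constant in \eqref{eq:intro} is the Euclidean one, and there is no extremizer. It is natural to ask whether the same holds for $1<q<n+1$. To our knowledge this has remained open, except when $q=2$, where one can appeal to the Hardy--Littlewood--Sobolev inequality (Remark \ref{rem:known}).

The endpoint is special for the following reason. The metric \eqref{eq:metric} is projectively equivalent to the Euclidean metric, so \eqref{eq:intro} can be rewritten as an inequality for $R^E$ with weights that blow up at $\partial\B$. These weights disappear exactly when $q=n+1$. For smaller $q$, the weight on the left-hand side is more singular than the one on the right-hand side, and a pointwise comparison fails. The sign of the curvature also starts to matter: on the hemisphere the best constant can exceed the Euclidean one (Remark \ref{rem:sphere}).

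Our approach is to use the projective equivalence to produce competitors. Euclidean dilations of $\B$ preserve totally geodesic submanifolds. Testing a near-extremizer $f$ against them shows that the planes carrying $R^Hf$ cannot pass too close, on average, to the center of mass of $|f|^p$. The second variation forces those planes to pass closer than this. The two bounds are compatible only if $f$ concentrates at a point, where the curvature is invisible. No knowledge of the Euclidean constant or of its extremizers is needed. We obtain the following results.

$\bullet$ Theorem \ref{thm:norm} identifies the hyperbolic and Euclidean norms on the whole range \eqref{eq:intro}. It holds over $\R$, $\mathbb C$ and $\mathbb H$, and for transforms from $j$-planes to $k$-planes.

$\bullet$ Theorem \ref{thm:remainder} adds an isometry-invariant remainder term when $q<n+1$. Corollary \ref{cor:noext} then rules out extremizers and describes the extremizing sequences.

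$\bullet$ Theorem \ref{thm:variable} shows that for $k=1$ and $q=n+1$, the norm is the Euclidean one on all simple manifolds and on all complete simply connected manifolds without conjugate points.

We do not evaluate the Euclidean constant in any new case. We also leave open whether Theorem \ref{thm:norm} holds for $k=1$ and $q<n+1$ on a general Cartan--Hadamard manifold. Precise statements and an outline are given in the next section.

\section{Main results}\label{sec:main}

\subsection{Preliminaries}\label{sec:notation}

Let $\F\in\{\R,\mathbb C,\mathbb H\}$ and $\delta:=\dim_\R\F$. We regard $\F^n$ as a right vector space with its Hermitian product $\langle\cdot,\cdot\rangle$, and write $x\cdot y:=\operatorname{Re}\langle x,y\rangle$. Dimensions of planes are taken over $\F$. Fix integers $0\le j<k<n$. The setting of the introduction is $\F=\R$, $j=0$.

\subsubsection{The Euclidean transform}

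Let $\G_m^E$ be the space of affine $m$-planes in $\F^n$. Each $\tau\in\G^E_m$ can be written uniquely as $\xi+u_\tau$, with $\xi$ a linear subspace and $u_\tau\in\xi^\perp$. We set $|\tau|:=|u_\tau|$. The space $\G_m^E$ carries the measure $\dd\tau=\dd\xi\dd u$, where $\dd\xi$ is the invariant probability measure and $\dd u$ is Lebesgue measure on $\xi^\perp$. Each $\zeta\in\G_k^E$ is a copy of $\F^k$, so the $j$-planes inside it carry a measure $\dd_\zeta\tau$ of the same kind. We define
\[
R^E\varphi(\zeta):=\int_{\tau\subset\zeta}\varphi(\tau)\dd_\zeta\tau .
\]

\subsubsection{The hyperbolic transform}

The unit ball $\B\subset\F^n$ with the metric \eqref{eq:metric} is hyperbolic space over $\F$. Its distance function is given by
\begin{equation}\label{eq:dist}
\cosh d(x,y)=\frac{|1-\langle x,y\rangle|}{\sqrt{w(x)w(y)}}.
\end{equation}
Each element of $\G_m^H:=\{\tau\in\G_m^E:|\tau|<1\}$ meets $\B$ in a totally geodesic copy of $m$-dimensional hyperbolic space over $\F$. The group $U(n,1;\F)$ acts isometrically on $\B$ and transitively on each $\G^H_m$; below, ``isometry'' means an element of this group.

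Let $\dd^H\tau$ be the invariant measure on $\G_m^H$ whose density with respect to $\dd\tau$ is $1$ at the planes through the origin. For $m=0$ this is the Riemannian volume. The same construction inside $\zeta\in\G_k^H$ gives a measure $\dd^H_\zeta\tau$, and we define
\[
R^Hf(\zeta):=\int_{\tau\subset\zeta}f(\tau)\dd^H_\zeta\tau .
\]

\subsubsection{Exponents}

We assume throughout that
\begin{equation}\label{eq:exp}
1-\frac1p=\theta\Big(1-\frac1q\Big),\qquad \theta:=\frac{n-k}{n-j},\qquad 1<q\le\frac{n+1}{j+1}.
\end{equation}
For $j=0$, this is the range in \eqref{eq:intro}. Let $N^E,N^H\in(0,\infty]$ be the $L^p\to L^q$ norms of $R^E$ and $R^H$. When $\F=\R$ and $j=0$, the norm $N^E$ is finite \cite{Ch84}.

\subsection{Equality of the norms}\label{sec:norm}

\begin{theorem}\label{thm:norm}
For every $\F$, all $0\le j<k<n$, and all $(p,q)$ as in \eqref{eq:exp}, we have $N^H=N^E$.
\end{theorem}

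In particular, the constant conjectured in \cite{BL} is the best constant on $\R^n$ if and only if it is the best constant on real hyperbolic space.

\begin{remark}\label{rem:known}
For $\F=\R$ and $j=0$, the case $q=n+1$ is in \cite{Dro16}. The case $q=2$ can be deduced from Lieb's sharp inequality \cite{Li}: the kernel of $(R^H)^*R^H$ is a multiple of $(\sinh d)^{k-n}$, which is dominated by the conformally covariant kernel $(2\sinh\frac d2)^{k-n}$.
\end{remark}

\subsection{Remainder term and extremizers}\label{sec:remainder}

Let $j=0$. We measure the spread of a probability measure $\mu$ on $\B$ by
\[
G(\mu):=\iint\tanh^2d(x,y)\dd\mu(x)\dd\mu(y)\in[0,1].
\]

\begin{theorem}\label{thm:remainder}
Let $j=0$ and $1<q<n+1$. There exists $c=c(n,k,q,\F)>0$ such that, for all $f$ with $\|f\|_p=1$,
\[
\|R^Hf\|_q\le N^E\exp\big(-c\,G(|f|^p\dd^Hx)\big).
\]
\end{theorem}

\begin{corollary}\label{cor:noext}
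Let $j=0$ and suppose $N^E<\infty$, as is the case when $\F=\R$.
\begin{enumerate}
\item[(a)] For $1<q\le n+1$, no nonzero $f\in L^p$ satisfies $\|R^Hf\|_q=N^H\|f\|_p$.
\item[(b)] Let $1<q<n+1$, $\|f_i\|_p=1$ and $\|R^Hf_i\|_q\to N^H$. After composing the $f_i$ with suitable isometries, $|f_i|^p\dd^Hx$ converges weakly to the Dirac mass at $0$.
\end{enumerate}
\end{corollary}

\subsection{The case $k=1$, $q=n+1$. Variable curvature}\label{sec:variable}

Let $(M,g)$ be a smooth Riemannian manifold of dimension $n\ge2$, without boundary and possibly incomplete, such that
\begin{equation}\label{eq:unique}
\text{each $\exp_x$ is a diffeomorphism from its maximal domain onto $M$.}
\end{equation}
This holds for the interior of a simple manifold, and for every complete simply connected manifold without conjugate points. Write $\omega_m$ for the volume of the unit $m$-sphere. By \eqref{eq:unique}, a geodesic enters a small convex ball at most once. Hence the Liouville measure $\dd\Sigma$ on the unit sphere bundle $SM$ induces a measure on the space $\G$ of oriented maximal geodesics. We normalize it through Santal\'o's formula
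\begin{equation}\label{eq:santalo}
\int_\G\int\Phi(\gamma(t),\dot\gamma(t))\dd t\dd\gamma=\frac1{\omega_{n-1}}\int_{SM}\Phi\dd\Sigma,\qquad\Phi\ge0.
\end{equation}
On $\R^n$, this agrees with Section \ref{sec:notation}. The X-ray transform is $If(\gamma):=\int f(\gamma(t))\dd t$.

\begin{theorem}\label{thm:variable}
If $(M,g)$ satisfies \eqref{eq:unique}, then $I\colon L^{(n+1)/2}(M)\to L^{n+1}(\G)$ is bounded, with norm exactly $(2\pi^n/\omega_n)^{1/(n+1)}$.
\end{theorem}

For $M=\R^n$, this is the case $k=1$ of \cite{Dro14}. For $f=1$ on a simple manifold, it reduces to the Berger--Kazdan bound on chord lengths that underlies Croke's isoperimetric inequality \cite{BK,Cr}.

\smallskip
\noindent\textbf{Outline.} Section \ref{sec:prelim} collects the intertwining relation, the action of dilations and a centering lemma. Section \ref{sec:proofs} contains the variational argument and the proofs of Theorem \ref{thm:norm} through Corollary \ref{cor:noext}. Theorem \ref{thm:variable} is proved in Section \ref{sec:endpoint}, independently of the rest.

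\section{Preliminaries}\label{sec:prelim}

For a plane $\tau\in\G^H_m$ of any dimension, set
\[
w(\tau):=1-|\tau|^2,\qquad\eta(\tau):=\frac{u_\tau}{\sqrt{w(\tau)}}\in\F^n,\qquad S(\tau):=|\eta(\tau)|^2.
\]
By \eqref{eq:dist}, $u_\tau$ is the point of $\tau$ closest to $0$. Therefore $w(\tau)=\cosh^{-2}d(0,\tau)$ and $S(\tau)=\sinh^2d(0,\tau)$. If $\tau\subset\zeta$, then $u_\tau-u_\zeta$ is orthogonal to $u_\zeta$, so that
\begin{equation}\label{eq:incidence}
w(\tau)\le w(\zeta),\qquad S(\zeta)\le S(\tau),\qquad
\eta(\tau)\cdot u_\zeta=\frac{|\zeta|^2}{\sqrt{w(\tau)}}\ge|\zeta|\sqrt{S(\zeta)}.
\end{equation}

\subsection{Projective equivalence and intertwining}

For $\F=\R$ the next lemma is known: see \cite{Ku,BCK} for $j=0$, \cite{Ru} for general $j$, and \cite{EMZ} for its formulation as an isometry of weighted $L^2$ spaces when $n=2$. We include a proof that covers every $\F$ and fixes the normalization.

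\begin{lemma}\label{lem:intertwine}
On each $\G_m^H$, we have $\dd^H\tau=w(\tau)^{-\delta(n+1)/2}\dd\tau$. Moreover, let $Wf:=w^{-\delta(k+1)/2}f$, extended by zero to $\G^E_j$. Then, for $f\ge0$,
\[
R^Hf=w^{\delta(j+1)/2}\,R^EWf\qquad\text{on }\G_k^H.
\]
\end{lemma}

\begin{proof}
Equip $\F^n\times\F$ with the form $|x|^2-|x_0|^2$. A plane $\tau=\xi+u$ corresponds to the subspace $L$ spanned by $\xi\times\{0\}$ and the unit timelike vector $\ell=(u,1)/\sqrt w$, where $w=w(\tau)$. The tangent space to the Grassmannian at $L$ is $\operatorname{Hom}_\F(L,L^\perp)$. Orthonormal bases identify it with a space of matrices. Lebesgue measure on this space does not depend on the bases, and so defines an invariant measure on $\G^H_m$.

Parameterize the planes near $\tau$ as $\{u+y+Ay+b:y\in\xi\}$, with $A\in\operatorname{Hom}_\F(\xi,\xi^\perp)$ and $b\in\xi^\perp$. At $(A,b)=(0,0)$, the measure $\dd\tau$ is a multiple of $\dd A\dd b$, with a factor independent of $\tau$. Let $\Pi$ be the orthogonal projection onto $L^\perp$. The tangent vector $(A,b)$ is the map
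\[
(y,0)\mapsto\Pi(Ay,0),\qquad\ell\mapsto w^{-1/2}\,\Pi(b,0).
\]
For $z\in\xi^\perp$, the squared length of $\Pi(z,0)$ is $|z|^2+|\langle u,z\rangle|^2/w$. Hence $\Pi\colon\xi^\perp\to L^\perp$ has real Jacobian $w^{-\delta/2}$. This factor occurs in each of the $m+1$ columns, and the rescaling of $b$ contributes $w^{-\delta(n-m)/2}$. Their product is $w^{-\delta(n+1)/2}$, which proves the first claim.

Next, the map $x\mapsto(x-u_\zeta)/\sqrt{w(\zeta)}$ identifies $\zeta\cap\B$ isometrically with the $k$-dimensional ball model. It replaces $w(\tau)$ by $w(\tau)/w(\zeta)$, and it multiplies the Euclidean measure on $j$-planes by $w(\zeta)^{-\delta(k-j)/2}$. The first claim in dimension $k$ then gives
\[
\dd^H_\zeta\tau=w(\zeta)^{\delta(j+1)/2}\,w(\tau)^{-\delta(k+1)/2}\dd_\zeta\tau.\qedhere
\]
\end{proof}

Set
\[
\beta:=\frac\delta2\Big(\frac{n+1}q-j-1\Big)\ge0.
\]
By \eqref{eq:exp}, $\frac\delta2\big(\frac{n+1}p-k-1\big)=\theta\beta$. Lemma \ref{lem:intertwine} therefore gives
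\begin{equation}\label{eq:weights}
\|f\|_p=\|w^{-\theta\beta}Wf\|_{L^p(\dd\tau)},\qquad
\|R^Hf\|_q=\|w^{-\beta}R^EWf\|_{L^q(\dd\zeta)}.
\end{equation}
Both $Wf$ and $R^EWf$ vanish on the planes that miss $\B$.

\subsection{Dilations}

For $t>0$, let $D_t\varphi(\tau):=t^{-\delta(n-j)/p}\varphi(t^{-1}\tau)$. The first relation in \eqref{eq:exp} can be written as $\frac{n-j}{p}=k-j+\frac{n-k}{q}$, whence
\begin{equation}\label{eq:scaling}
R^ED_t\varphi(\zeta)=t^{-\delta(n-k)/q}R^E\varphi(t^{-1}\zeta).
\end{equation}
In particular, $D_t$ preserves both $\|\varphi\|_p$ and $\|R^E\varphi\|_q$.

For $\rho>0$, let $\C_\rho$ be the set of nonzero, nonnegative Borel functions $f\in L^p(\G_j^H)$ that vanish outside $\{\tau:d(o,\tau)\le\rho\}$ for some $o\in\B$ depending on $f$. This class is invariant under isometries. Set
\[
N(\rho):=\sup_{f\in\C_\rho}\frac{\|R^Hf\|_q}{\|f\|_p}.
\]

\begin{lemma}\label{lem:local}
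We have $N^E\le N^H=\sup_\rho N(\rho)$, and $N(\rho)\le(\cosh\rho)^{2\beta}N^E$.
\end{lemma}

\begin{proof}
Both transforms are positive. By monotone convergence, their norms can be computed on bounded, compactly supported, nonnegative functions. This gives $N^H=\sup_\rho N(\rho)$.

If $\varphi$ is such a function on $\G_j^E$, apply \eqref{eq:weights} with $Wf=D_t\varphi$ and let $t\to0$. The weights tend to $1$ uniformly on the supports of $D_t\varphi$ and $R^ED_t\varphi$, so $N^E\le N^H$.

Finally, let $f\in\C_\rho$ and assume, as we may, that $o=0$. By \eqref{eq:incidence}, $\cosh^{-2}\rho\le w\le1$ wherever $f$ or $R^Hf$ is nonzero. The last bound follows from \eqref{eq:weights}.
\end{proof}

\begin{lemma}\label{lem:dilation}
Let $f\in\C_\rho$, $\varepsilon\in[0,1)$ and $t=\sqrt{1-\varepsilon}$. Define $f_\varepsilon$ by $Wf_\varepsilon=D_tWf$. Then:
\begin{enumerate}
\item[(a)] $f_\varepsilon^p\dd^H\tau$ is the image of $(1+\varepsilon S)^{-p\theta\beta}f^p\dd^H\tau$ under $\tau\mapsto t\tau$;
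\item[(b)] $\|R^Hf_\varepsilon\|_q=\|(1+\varepsilon S)^{-\beta}R^Hf\|_q$;
\item[(c)] $f_\varepsilon\in\C_\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
For planes of any dimension, $w(t\tau)=w(\tau)(1+\varepsilon S(\tau))$. Parts (a) and (b) follow from this identity, Lemma \ref{lem:intertwine}, \eqref{eq:scaling} and a change of variables. By \eqref{eq:metric}, the map $x\mapsto tx$ does not increase hyperbolic lengths. Thus $d(o,\tau)\le\rho$ implies $d(to,t\tau)\le\rho$, which gives (c).
\end{proof}

\subsection{Centering}

When $j>0$, the planes meeting a fixed ball may all pass through a very distant point. We therefore use an approximate center of mass, whose distance can be controlled.

\begin{lemma}\label{lem:center}
Let $\mu$ be a probability measure on $\{\tau\in\G_j^H:d(o,\tau)\le\rho\}$, and let $\alpha>0$. After applying an isometry to $\mu$ and $o$, we have
\[
\Big|\int\eta\dd\mu\Big|\le\alpha,\qquad d(0,o)\le\alpha^{-1}\cosh\rho.
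\]
\end{lemma}

\begin{proof}
The function $\Psi(z):=\int\cosh d(z,\tau)\dd\mu(\tau)+\alpha\,d(z,o)$ is continuous, positive and proper on $\B$. Move a minimum point of $\Psi$ to the origin. Then $\alpha\,d(0,o)\le\Psi(0)\le\Psi(o)\le\cosh\rho$. By \eqref{eq:dist}, as $z\to0$,
\[
\cosh d(z,\tau)\le\cosh d(z,u_\tau)=\cosh d(0,\tau)-z\cdot\eta(\tau)+O(|z|^2),
\]
uniformly on the support of $\mu$. Hence
\[
0\le\Psi(z)-\Psi(0)\le-z\cdot\int\eta\dd\mu+\alpha|z|+O(|z|^2),
\]
and the first bound follows.
\end{proof}

\section{Proofs of the results of Sections \ref{sec:norm}--\ref{sec:remainder}}\label{sec:proofs}

If $N^E=\infty$ or $\beta=0$, Theorem \ref{thm:norm} follows from Lemma \ref{lem:local}. Theorem \ref{thm:remainder} is trivial when $N^E=\infty$. Until the proof of Corollary \ref{cor:noext}, we therefore assume that $N^E<\infty$ and $\beta>0$.

By \eqref{eq:exp}, we have $p<q$, and hence
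\begin{equation}\label{eq:gap}
\kappa:=\frac{p-1}{q-1}=\theta\,\frac pq<\theta.
\end{equation}
The proof rests on this gap. Put
\[
C_1:=\frac4\beta+2p\theta,\qquad C_2:=\frac{4p^2(q+1)}{q-1}.
\]
If $j>0$, set $c:=0$ and omit every term involving $G$ below. If $j=0$, choose $c\in(0,1]$ so small that $\theta-C_1c>\kappa+C_2c$. In both cases,
\[
\lambda:=\sqrt{\theta-C_1c}-\sqrt{\kappa+C_2c}>0.
\]
Note that $c$ does not depend on $\rho$. For $f\in\C_\rho$, let $\mu_f:=\|f\|_p^{-p}f^p\dd^H\tau$, and define
\[
\Q(f):=\log\|R^Hf\|_q-\log\|f\|_p+c\,G(\mu_f),\qquad\Q_\rho:=\sup_{\C_\rho}\Q.
\]
The functional $\Q$ is invariant under isometries, and $\Q_\rho$ is finite by Lemma \ref{lem:local}.

\begin{proposition}\label{prop:key}
Let $f_i\in\C_\rho$ satisfy $\Q(f_i)\to\Q_\rho$. Suppose that $S\le\Lambda$ on $\{f_i>0\}$, with $\Lambda$ independent of $i$. Then, as $i\to\infty$,
\[
\lambda\Big(\int S\dd\mu_{f_i}\Big)^{1/2}\le\Big|\int\eta\dd\mu_{f_i}\Big|+o(1).
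\]
\end{proposition}

\begin{proof}
We drop the index $i$. All $O(\cdot)$ terms may depend on $\Lambda$, but are uniform in $i$. Write
\[
\mu:=\mu_f,\qquad\nu:=\frac{(R^Hf)^q\dd^H\zeta}{\|R^Hf\|_q^q},\qquad\bar S:=\int S\dd\mu,\qquad\bar\eta:=\int\eta\dd\mu.
\]
By \eqref{eq:incidence}, $S\le\Lambda$ holds $\nu$-almost everywhere. For $h$ bounded on $\{f>0\}$, set
\[
Ph:=\frac{R^H(fh)}{R^Hf}.
\]
For $\nu$-almost every $\zeta$, $Ph(\zeta)$ is the average of $h$ against a probability measure on $\{\tau\subset\zeta:f(\tau)>0\}$. When $j=0$, we also write $K(x,y):=\tanh^2d(x,y)\in[0,1]$.

\smallskip
\emph{Step 1: first variation along dilations.} By Lemma \ref{lem:dilation},
\begin{equation}\label{eq:first}
\Q(f_\varepsilon)-\Q(f)=\varepsilon\beta\Big(\theta\bar S-\int S\dd\nu\Big)+c\big(G(\mu_{f_\varepsilon})-G(\mu)\big)+O(\varepsilon^2).
\end{equation}
To estimate the middle term when $j=0$, we use Lemma \ref{lem:dilation}(a) to write
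\begin{gather*}
G(\mu_{f_\varepsilon})=\iint K(tx,ty)\,m_\varepsilon(x)m_\varepsilon(y)\dd\mu(x)\dd\mu(y),\\
m_\varepsilon=1-\varepsilon p\theta\beta(S-\bar S)+O(\varepsilon^2).
\end{gather*}
Both $\iint K(x,y)S(x)\dd\mu\dd\mu$ and $\bar S\iint K\dd\mu\dd\mu$ lie in $[0,\bar S]$. Hence the two factors $m_\varepsilon$ contribute at most $2p\theta\beta\bar S$, in absolute value, to the derivative at $\varepsilon=0$. Next, with $z:=\langle x,y\rangle(1-\langle x,y\rangle)^{-1}$, formula \eqref{eq:dist} gives
\[
1-K(tx,ty)=(1-K(x,y))\,\frac{(1+\varepsilon S(x))(1+\varepsilon S(y))}{|1+\varepsilon z|^2}.
\]
Since $\cosh d(x,y)\ge1$, it also gives $|z|\le\sqrt{S(x)S(y)}$. The derivative of $K(tx,ty)$ at $\varepsilon=0$ is thus at most $2S(x)+2S(y)$ in absolute value. Altogether,
\[
|G(\mu_{f_\varepsilon})-G(\mu)|\le\varepsilon(4+2p\theta\beta)\bar S+O(\varepsilon^2)=\varepsilon\beta C_1\bar S+O(\varepsilon^2).
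\]
Because $f_\varepsilon\in\C_\rho$, the left-hand side of \eqref{eq:first} is at most $\Q_\rho-\Q(f)=o(1)$. Divide by $\varepsilon\beta$, let $i\to\infty$, and then let $\varepsilon\to0$. This yields
\begin{equation}\label{eq:lower}
\int S\dd\nu\ge(\theta-C_1c)\bar S-o(1).
\end{equation}

\smallskip
\emph{Step 2: second variation.} Let $e$ be one of the $\delta n$ real coordinates of $\eta-\bar\eta$, and let $\|e\|$ be its norm in $L^2(\mu)$. Then $\int e\dd\mu=0$, and $|e|\le2\sqrt\Lambda$ on $\{f>0\}$. For $s$ in a fixed neighborhood of $0$, the function $f^{(s)}:=(1+se)f$ belongs to $\C_\rho$, and $R^Hf^{(s)}=(1+sPe)R^Hf$. For a bounded real function $h$ on a probability space,
\[
\log\|1+sh\|_r=s\int h+\frac{s^2}2\Big((r-1)\int h^2-r\Big(\int h\Big)^2\Big)+O(|s|^3).
\]
The density of $\mu_{f^{(s)}}$ with respect to $\mu$ is
\[
1+pse+\tfrac12p(p-1)s^2(e^2-\|e\|^2)+O(|s|^3).
\]
Using $0\le K\le1$, we get $G(\mu_{f^{(s)}})=G(\mu)+sG_1+s^2G_2+O(|s|^3)$, where
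\[
|G_1|\le2p\|e\|,\qquad|G_2|\le\big(p^2+p(p-1)\big)\|e\|^2\le2p^2\|e\|^2.
\]
It follows that $\Q(f^{(s)})-\Q(f)=as+\frac12bs^2+O(|s|^3)$, with
\begin{align*}
a&=\int Pe\dd\nu+cG_1,\\
b&=(q-1)\int(Pe)^2\dd\nu-q\Big(\int Pe\dd\nu\Big)^2-(p-1)\|e\|^2+2cG_2.
\end{align*}
The coefficient $b$ is bounded uniformly in $i$, and $\Q(f^{(s)})-\Q(f)\le o(1)$ for both signs of $s$. Letting $i\to\infty$ and then $s\to0$, we find that $a=o(1)$ and $b\le o(1)$. The first relation gives $(\int Pe\dd\nu)^2\le4p^2c^2\|e\|^2+o(1)$. Inserting this in the second and using $c\le1$, we obtain
\[
\int(Pe)^2\dd\nu\le(\kappa+C_2c)\|e\|^2+o(1).
\]
We sum over the coordinates and use $\int|\eta-\bar\eta|^2\dd\mu\le\bar S$ to conclude that
\begin{equation}\label{eq:upper}
\int|P\eta-\bar\eta|^2\dd\nu\le(\kappa+C_2c)\bar S+o(1).
\end{equation}

\smallskip
\emph{Step 3: comparison.} Averaging the last inequality of \eqref{eq:incidence} over $\tau\subset\zeta$ gives $P\eta(\zeta)\cdot u_\zeta\ge|\zeta|\sqrt{S(\zeta)}$. Hence $|P\eta|\ge\sqrt S$, $\nu$-almost everywhere. By \eqref{eq:lower}, the triangle inequality in $L^2(\nu)$ and \eqref{eq:upper},
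\[
\sqrt{(\theta-C_1c)\bar S}-o(1)\le\|P\eta\|_{L^2(\nu)}\le\sqrt{(\kappa+C_2c)\bar S}+|\bar\eta|+o(1).\qedhere
\]
\end{proof}

\begin{remark}
Inequality \eqref{eq:lower} plays the role of the Pohozaev identity \cite{Po} on a star-shaped domain. The use of coordinates centered at a barycenter as test functions, as in Step 2, goes back to Szeg\H{o} and Hersch \cite{He}. Frank and Lieb \cite{FL} applied it to the second variation of the Hardy--Littlewood--Sobolev functional, and \cite{CM} is a recent use in nonpositive curvature.
\end{remark}

\begin{proof}[Proof of Theorems \ref{thm:norm} and \ref{thm:remainder}]
Fix $\rho>0$. We claim that $\Q_\rho\le\log N^E$.

Take $f_i\in\C_\rho$ with $\|f_i\|_p=1$ and $\Q(f_i)\to\Q_\rho$, and fix $\alpha>0$. By Lemma \ref{lem:center}, we can move each $f_i$ by an isometry so that $|\int\eta\dd\mu_{f_i}|\le\alpha$ and
\[
S\le\sinh^2(\rho+\alpha^{-1}\cosh\rho)\qquad\text{on }\{f_i>0\}.
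\]
Proposition \ref{prop:key} gives $\limsup_i\int S\dd\mu_{f_i}\le\alpha^2/\lambda^2$. Since $\alpha$ is arbitrary, a diagonal argument produces a sequence, still denoted $f_i\in\C_\rho$, with
\[
\|f_i\|_p=1,\qquad\Q(f_i)\to\Q_\rho,\qquad\bar S_i:=\int S\dd\mu_{f_i}\to0.
\]
When $j=0$, we have $\tanh d(x,y)\le|x|+|y|$, so $G(\mu_{f_i})\le4\bar S_i\to0$. For $r>0$, split $f_i$ according to whether $d(0,\tau)\le r$ or not. Chebyshev's inequality and Lemma \ref{lem:local} give
\[
\|R^Hf_i\|_q\le N(r)+N(\rho)\Big(\frac{\bar S_i}{\sinh^2r}\Big)^{1/p}\le(\cosh r)^{2\beta}N^E+o(1).
\]
Letting $i\to\infty$ and then $r\to0$ proves the claim.

Since $cG\ge0$, the claim implies that $N(\rho)\le N^E$ for all $\rho$. Theorem \ref{thm:norm} now follows from Lemma \ref{lem:local}. For Theorem \ref{thm:remainder}, apply the claim to $|f|\mathbf 1_{\{d(0,\cdot)\le\rho\}}$ and let $\rho\to\infty$. The two norms converge by monotone convergence, and $G$ converges by dominated convergence. We conclude using $|R^Hf|\le R^H|f|$.
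\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:noext}]
Let $q<n+1$. The functional $G$ vanishes only at Dirac masses, so Theorems \ref{thm:norm} and \ref{thm:remainder} give (a). In the setting of (b), they give $G(\mu_i)\to0$, where $\mu_i=|f_i|^p\dd^Hx$. Choose $y_i$ with $\int\tanh^2d(x,y_i)\dd\mu_i(x)\le G(\mu_i)$, and move $y_i$ to the origin. This proves (b).

It remains to prove (a) for $q=n+1$, which for $\F=\R$ is in \cite{Dro16}. Here $\beta=0$. If $f$ were an extremizer with $\|f\|_p=1$, then by \eqref{eq:weights}, $\varphi:=W|f|$ would be a normalized extremizer for $R^E$ vanishing outside $\B$. Let $\chi(x):=e^{-|x|}\mathbf 1_{\{|x|>1\}}$, so that $R^E\chi>0$ everywhere. For $s>0$, we have $\|\varphi+s\chi\|_p^p=1+O(s^p)$, while convexity gives
\[
\|R^E(\varphi+s\chi)\|_q^q\ge(N^E)^q+qs\int(R^E\varphi)^{q-1}R^E\chi\dd\zeta.
\]
The last integral is positive and $p>1$. For small $s$, this contradicts the definition of $N^E$.
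\end{proof}

\section{Variable curvature -- case $k=1$, $q=n+1$}\label{sec:endpoint}

A general metric is not projectively equivalent to the Euclidean one, but each of its geodesics still carries a projective parameter. We use this parameter to reduce Theorem \ref{thm:variable} to an inequality on the line. The scheme is that of Berger and Kazdan \cite{BK}, with their one-dimensional inequality replaced by the reversed Hardy--Littlewood--Sobolev inequality.

\subsection{A known result on the line}

\begin{theorem}[\cite{DZ,NN}, in dimension one]\label{thm:rHLS}
Let $a>0$. Among nonzero, nonnegative $h\in L^{2/(2+a)}(\R)$, the quotient
\[
\iint h(x)h(y)|x-y|^a\dd x\dd y\Big/\Big(\int h^{2/(2+a)}\dd x\Big)^{2+a}
\]
is minimized by $h(x)=(1+x^2)^{-(2+a)/2}$.
\end{theorem}

Take $a=n-1$ and substitute $x=\tan\vartheta$. For the minimizer, the numerator is $\pi\int_0^\pi\sin^{n-1}\vartheta\dd\vartheta=\pi\omega_n/\omega_{n-1}$, and the denominator is $\pi^{n+1}$. Hence
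\begin{equation}\label{eq:rHLS}
\iint h(x)h(y)|x-y|^{n-1}\dd x\dd y\ge\frac{\omega_n}{\pi^n\omega_{n-1}}\Big(\int h^{2/(n+1)}\dd x\Big)^{n+1}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:variable}}

\begin{proof}
For the upper bound, it suffices to consider $0\le f\in C_c(M)$. Set $F:=f^{(n+1)/2}$. Along a geodesic $\gamma$, fix a parallel orthonormal frame of $\dot\gamma^\perp$. Let $A_s(t)$ be the matrix solution of the Jacobi equation with $A_s(s)=0$ and $A_s'(s)=\mathrm{Id}$, and put $J_\gamma(s,t):=|\det A_s(t)|$. By \eqref{eq:unique}, polar coordinates about any point cover $M$ exactly once. Together with \eqref{eq:santalo}, this gives
\begin{equation}\label{eq:twopoint}
\Big(\int_MF\Big)^2=\frac{\omega_{n-1}}2\int_\G\iint F(\gamma(s))F(\gamma(t))J_\gamma(s,t)\dd s\dd t\dd\gamma.
\end{equation}
The factor $\frac12$ appears because $t-s$ takes both signs.

Fix $\gamma$. By \eqref{eq:unique}, $f\circ\gamma$ has compact support in the open interval on which $\gamma$ is defined. Choose $t_0$ in this interval to the left of the support, and let $A:=A_{t_0}$. There are no conjugate points, so $\det A>0$ for $t>t_0$. Since $A'A^{-1}$ is symmetric, differentiating twice shows that
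\[
A_s(t)=A(t)\Big(\int_s^t(A^TA)^{-1}(r)\dd r\Big)A(s)^T,\qquad s,t>t_0.
\]
Let $\phi:=(\det A)^{1/(n-1)}$, and define a parameter $\sigma$ by $\sigma'=\phi^{-2}$. By Minkowski's determinant inequality, $\det^{1/(n-1)}$ is superadditive on positive definite matrices of size $n-1$. As in \cite{BK}, this gives
\[
J_\gamma(s,t)\ge\big(\phi(s)\phi(t)\,|\sigma(t)-\sigma(s)|\big)^{n-1}.
\]
Define $h$ by $h(\sigma(t)):=F(\gamma(t))\phi(t)^{n+1}$, extended by zero to $\R$. Then
\[
h\dd\sigma=(F\circ\gamma)\,\phi^{n-1}\dd t,\qquad h^{2/(n+1)}\dd\sigma=(f\circ\gamma)\dd t.
\]
By \eqref{eq:rHLS}, the inner double integral in \eqref{eq:twopoint} is at least $\frac{\omega_n}{\pi^n\omega_{n-1}}(If(\gamma))^{n+1}$. Integrating over $\G$, we obtain
\begin{equation}\label{eq:final}
\|If\|_{n+1}^{n+1}\le\frac{2\pi^n}{\omega_n}\|f\|_{(n+1)/2}^{n+1}.
\end{equation}

We turn to sharpness. On $\R^n$, we have $J_\gamma(s,t)=|t-s|^{n-1}$. For $f=(1+|x|^2)^{-1}$, the restriction of $F$ to any line is a multiple of a translated and dilated copy of the minimizer in Theorem \ref{thm:rHLS}. So \eqref{eq:final} is an equality for this $f$, and the constant is sharp on $\R^n$.

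On a general $M$, take normal coordinates in a small convex ball, and let $f_r(x):=\varphi(x/r)$ with $0\le\varphi\in C_c(\R^n)$. By \eqref{eq:santalo},
\[
\|If_r\|_{n+1}^{n+1}=\frac1{\omega_{n-1}}\int_{SM}f_r(x)\,\big(If_r(\gamma_{x,v})\big)^n\dd\Sigma(x,v),
\]
where $\gamma_{x,v}$ is the geodesic with initial data $(x,v)$. Geodesics that leave the ball never return to it. The quotient $\|If_r\|_{n+1}/\|f_r\|_{(n+1)/2}$ is unchanged when $g$ is replaced by $r^{-2}g$. In the coordinates $x/r$, the latter metric converges smoothly on compact sets to the Euclidean metric as $r\to0$. The quotient therefore converges to the Euclidean quotient of $\varphi$, so the constant in \eqref{eq:final} is sharp on $M$ as well.
\end{proof}

\end{document}
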